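\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pd}[1]{\lvert#1\rvert_{\mathscr{P}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tri}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A short construction of the Neumann Green's function\\
for second order parabolic systems}
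\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi and Kim constructed the Neumann Green's function of a divergence form
parabolic system with measurable coefficients in
$\Omega\times(-\infty,\infty)$. They assumed an interior H\"older estimate
for weak solutions and a multiplicative Sobolev inequality in $\Omega$.
We give a short proof of their theorem from the energy inequality, the Riesz
representation theorem, and one duality argument. It uses no approximate
Green's functions, no weak compactness, and no Sobolev inequality, so it
gives existence and the pointwise estimates in every domain. We also recover
their equivalence between global Gaussian bounds and local boundedness up to
the boundary.
\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35K08, 35K10, 35K40}

\noindent{\footnotesize{\bf Key words.} Green function; Neumann problem;
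parabolic system; duality; Gaussian bound}

\section{Introduction}
Let $\Omega\subset\bR^n$ be open and connected, and let
$\cQ=\Omega\times(-\infty,\infty)$. The subject of this article is the
Neumann problem in $\cQ$ for the operator
\[
\sL u=u_t-\dv(ADu)
\]
and for its adjoint $\sL^*u=-u_t-\dv(A^TDu)$. The unknown $u$ takes values in
$\bR^m$. The coefficient $A(x,t)$ is a linear map on real $m\times n$
matrices, measurable in $(x,t)$, and for some $\lambda>0$ it satisfies
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad
\abs{A\xi\cdot\eta}\le\lambda^{-1}\abs{\xi}\abs{\eta}.
\end{equation}
No symmetry is required. Formally, the Neumann Green's function is the
$m\times m$ matrix $N(X,Y)$, where $X=(x,t)$ and $Y=(y,s)$, such that
\[
\sL N(\cdot,Y)=\delta_YI\ \text{ in }\cQ,\qquad
\partial N(\cdot,Y)/\partial\nu=0\ \text{ on }\partial\Omega\times\bR,
\qquad N=0\ \text{ for }t<s.
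\]

The main theorem of Choi and Kim \cite{CK} says that $N$ exists, represents
solutions, and is bounded by the $(-n)$th power of the parabolic distance near
the pole. Its hypotheses are an interior H\"older estimate for weak solutions,
the density of smooth functions in $W^{1,2}(\Omega)$, and a multiplicative
Sobolev inequality in $\Omega$. We prove all of its conclusions without the
last hypothesis, and use density only for uniqueness; see
Theorem~\ref{thm1}. The other two main results of \cite{CK} say that a global
Gaussian bound for $N$ is equivalent to a local boundedness estimate up to the
boundary. They are Theorems~\ref{thm2} and~\ref{thm3} below.

For scalar equations with measurable coefficients, the theory goes back to
Nash \cite{Nash} and Aronson \cite{Aronson}. For systems, the proof in
\cite{CK} follows the scheme of Cho, Dong, and Kim \cite{CDK}, which is also
used in \cite{DK}; see \cite{CKR} for Robin conditions. One regularizes the
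delta function, proves a local bound for the inhomogeneous system, and
deduces $L^1$, pointwise, energy, and weak type bounds for the approximate
Green's functions. One then extracts a weak limit and proves the symmetry
relation for it. In \cite{CK} the mean value must also be subtracted when
$\abs{\Omega}<\infty$.

We define $N$ directly, by representing the point values of solutions to the
adjoint Cauchy problem, and the symmetry relation comes with the definition.
The main observation is then as follows. If $\sL^*u=f-\dv g$ and the data
\emph{vanish} in the cylinder $Q_r(Y)$, then $u$ solves the homogeneous
system there. The interior estimate and the energy inequality therefore give
\[
\abs{u(Y)}\le Cr^{-n/2}\bigl(\norm{f}_{L^1_tL^2_x}+\norm{g}_{L^2}\bigr).
\]
The dual statement is that $N(\cdot,Y)$ has energy norm at most $Cr^{-n/2}$
outside $Q_r(Y)$. Integrability at the pole, the equation, and the pointwise
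bounds all follow from this one estimate.

Several ingredients are known. Kernels were obtained from the Riesz theorem by
Aronson \cite{Aronson}. Formula \eqref{mid} below is the time-dependent form
of a familiar definition of the heat kernel; see
\cite[Theorem~5.2.1]{Davies}, \cite[Chapter~7]{Grig}, and \cite{BB}. Auscher
and Egert \cite{AE} also construct the propagator before its kernel, for which
they derive Gaussian bounds from $L^2$ off-diagonal estimates and local
boundedness. Duality is used in \cite{CDK,CK}, with bounded data around the
pole, to obtain an $L^1$ bound. In the elliptic case, Barton \cite{Barton}
treats the fundamental solution as the kernel of the solution operator for
data in divergence form. Our contribution is the resulting short route from
an interior hypothesis to the full theorem of \cite{CK}. For
Theorem~\ref{thm2} we use the exponential weights of Davies \cite{Davies}, as
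do \cite{HK,CK}, and for Theorem~\ref{thm3} we use the cutoff argument of
\cite{CK}. Apart from elementary facts, the only result quoted in the proofs
is Lions' theorem on the Cauchy problem.

Section~\ref{sec:pre} fixes notation and recalls that theorem. The results
are stated in Section~\ref{sec:main}, and some consequences are given in
Section~\ref{sec:app}. Section~\ref{sec:pf} contains the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
We write $a\wedge b=\min(a,b)$. The parabolic metric is
$\pd{X-Y}=\max(\abs{x-y},\abs{t-s}^{1/2})$, and $Q_r(X)$ is the open ball of
radius $r$ about $X$ in this metric. Its lower and upper halves are
\[
Q_r^-(X)=B_r(x)\times(t-r^2,t),\qquad Q_r^+(X)=B_r(x)\times(t,t+r^2).
\]
For $X\in\cQ$ let $d_X=\dist(x,\partial\Omega)$, which is $\infty$ if
$\Omega=\bR^n$.

\subsection{Function spaces}
We omit the target space from the notation. Let $H=L^2(\Omega)$, with norm
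$\norm{\cdot}$ and inner product $(\cdot,\cdot)$, and let
$V=W^{1,2}(\Omega)$, so that $V\subset H\subset V'$. For
$Q\subset\bR^{n+1}$ with time slices $Q(t)$, put
\[
\tri{u}_Q^2=\int_Q\abs{Du}^2+\esssup_t\int_{Q(t)}\abs{u(x,t)}^2\,dx,\qquad
[u]_{\mu;Q}=\sup_{X\ne Y\in Q}\frac{\abs{u(X)-u(Y)}}{\pd{X-Y}^{\mu}},
\]
where $D$ is the spatial gradient. If $Q$ has finite height, $\sV_2(Q)$
consists of the $u$ with $\tri{u}_Q<\infty$, and $\sV_2^{1,0}(Q)$ is the
closure of $W^{1,2}(Q)$ in it. For general $Q$ we require membership on each
$Q\cap\{\abs{t}<T\}$, together with $\tri{u}_Q<\infty$. The space
$\sW^{1,0}_{1,loc}(\cQ)$ consists of the $u$ for which $u$ and $Du$ are
locally integrable. Elements of $C_c^\infty(\bar\Omega)$ and
$C_c^\infty(\bar\cQ)$ are restrictions of compactly supported smooth functions
on the whole space.

\subsection{Weak solutions}
Let $O\subset\bR^{n+1}$ be open and $Q=O\cap\cQ$. A function $u\in\sV_2(Q)$ is
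a \emph{weak solution} of $\sL u=f-\dv g$ in $Q$ if
\begin{equation}\label{weak}
\int_Q(-u\cdot\phi_t+ADu\cdot D\phi)=\int_Q(f\cdot\phi+g\cdot D\phi)
\qquad\text{for all }\phi\in C_c^\infty(O).
\end{equation}
This definition includes the Neumann condition on $O\cap\partial\cQ$. For the
Cauchy problem in $\Omega\times(s,\infty)$ with initial value $\psi$, we allow
all $\phi\in C_c^\infty(\bar\cQ)$ and add $(\psi,\phi(s))$ to the right side.
Reversing time turns $\sL^*$ into an operator of the same form as $\sL$. Thus
every definition and statement has an \emph{adjoint counterpart}, which we use
freely.

Let $\sW(a,b)=L^2(a,b;V)\cap W^{1,2}(a,b;V')$. We call $u$ an \emph{energy
solution} of $\sL u=f-\dv g$ on an interval if $u\in\sW(a,b)$ for each compact
subinterval $[a,b]$ and, for a.e.\ $t$,
\begin{equation}\label{var}
\ip{u',\phi}+(ADu,D\phi)=(f,\phi)+(g,D\phi)\qquad\text{for all }\phi\in V.
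\end{equation}

\begin{lemma}[J.-L. Lions; see {\cite[Chapter XVIII, \S\S1, 3]{DL}}]
\label{lions}
Let $[a,b]$ be a compact interval.
\begin{enumerate}[i)]
\item The space $\sW(a,b)$ embeds continuously in $C([a,b];H)$ and contains
$C^1([a,b];V)$ as a dense subspace. For $u,v\in\sW(a,b)$, the function $(u,v)$
is absolutely continuous, with derivative $\ip{u',v}+\ip{v',u}$.
\item Given $\psi\in H$ and $f,g\in L^2(\Omega\times(a,b))$, there is exactly
one $u\in\sW(a,b)$ that satisfies \eqref{var} and $u(a)=\psi$.
\end{enumerate}
\end{lemma}

No regularity of $\Omega$ is needed here. By i), energy solutions on $[a,b]$
are weak solutions and lie in $\sV_2^{1,0}(\Omega\times(a,b))$. Conversely,
if $C_c^\infty(\bar\Omega)$ is dense in $V$, then testing \eqref{weak} with
products $\theta(t)\phi(x)$ shows that weak solutions in $\Omega\times(a,b)$
are energy solutions, with the same initial value.

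Taking $\phi=u(t)$ in \eqref{var} gives the energy inequality
\begin{equation}\label{energy}
\tri{u}_{\Omega\times(a,b)}\le C(\lambda)\bigl(\norm{\psi}+\norm{(f,g)}_*\bigr),
\qquad \norm{(f,g)}_*:=\int\norm{f(t)}\,dt+\norm{g}_{L^2}.
\end{equation}
If $v$ and $u$ are energy solutions of $\sL v=0$ and $\sL^*u=f-\dv g$, then
i) gives Green's identity
\begin{equation}\label{green}
(v(a),u(a))=(v(b),u(b))+\int_a^b\!\!\int_\Omega(v\cdot f+Dv\cdot g).
\end{equation}
For $t\ge s$, let $U(t,s)\psi$ be the value at time $t$ of the energy solution
of $\sL u=0$ with $u(s)=\psi$. By uniqueness, $U(t,s)=U(t,\tau)U(\tau,s)$ for
$s\le\tau\le t$. By \eqref{green}, $s\mapsto U(t,s)^*\psi$ is the energy
solution of $\sL^*u=0$ with $u(t)=\psi$.

\subsection{Neumann Green's function}\label{sec:def}
As in \cite{CK}, a measurable $m\times m$ matrix function $N$ on
$\cQ\times\cQ$ is called a Neumann Green's function of $\sL$ when the
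following hold.
\begin{enumerate}[a)]
\item $N(\cdot,Y)\in\sW^{1,0}_{1,loc}(\cQ)\cap\sV_2(\cQ\setminus Q_r(Y))$ for
every $Y\in\cQ$ and $r>0$.
\item For every $Y\in\cQ$, the $k$th column $v$ of $N(\cdot,Y)$ satisfies
\[
\int_\cQ(-v\cdot\phi_t+ADv\cdot D\phi)=\phi^k(Y)
\qquad\text{for all }\phi\in C_c^\infty(\bar\cQ).
\]
\item For $f\in C_c^\infty(\bar\cQ)$, the function
$u(Y)=\int_\cQ N(X,Y)^Tf(X)\,dX$ belongs to $\sV_2^{1,0}(\cQ)$ and is a weak
solution of $\sL^*u=f$ in $\cQ$ with the Neumann condition.
\end{enumerate}

\section{Main results}\label{sec:main}
Conditions A1 and A2 below are the hypotheses of \cite{CK}. We list the first
half of A1 separately as A0, since our theorems use no other part of A1.
\begin{description}
\item[A0.] $C_c^\infty(\bar\Omega)$ is dense in $W^{1,2}(\Omega)$.
\item[A1.] A0 holds, and
$\norm{u}_{L^{2(n+2)/n}(\Omega)}\le\gamma\norm{Du}^{n/(n+2)}\norm{u}^{2/(n+2)}$
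for all $u\in W^{1,2}(\Omega)$, with $u$ of mean zero if
$\abs{\Omega}<\infty$.
\item[A2.] There are $\mu_0\in(0,1]$, $R_c\in(0,\infty]$, and $B_0>0$ with the
following property. Let $X\in\cQ$ and $0<R<\bar d_X:=d_X\wedge R_c$. Every
weak solution of $\sL u=0$ in $Q=Q_R^-(X)$ satisfies
\[
[u]_{\mu_0;Q^-_{R/2}(X)}\le B_0R^{-\mu_0}
\Bigl(\frac1{\abs{Q}}\int_Q\abs{u}^2\Bigr)^{1/2},
\]
and the same holds for $\sL^*$ with $Q^+$ in place of $Q^-$.
\end{description}

\begin{theorem}\label{thm1}
Assume A2. Then $\sL$ has a Neumann Green's function $N$ that is continuous on
$\{X\ne Y\}$, vanishes for $t\le s$, and has the following properties.
\begin{enumerate}[i)]
\item $N^*(Y,X)=N(X,Y)^T$ is a Neumann Green's function of $\sL^*$. In
particular, for $f\in C_c^\infty(\bar\cQ)$, the function
$u(X)=\int_\cQ N(X,Y)f(Y)\,dY$ is a weak solution in $\sV_2^{1,0}(\cQ)$ of
$\sL u=f$ with the Neumann condition.
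\item For $\psi\in L^2(\Omega)$, the function
$u(x,t)=\int_\Omega N(x,t,y,s)\psi(y)\,dy$ is a weak solution in
$\sV_2^{1,0}(\Omega\times(s,\infty))$ of $\sL u=0$ with the Neumann condition
and initial value $\psi$.
\item With $C=C(n,m,\lambda,\mu_0,B_0)$, we have
\begin{align}
\tri{N(\cdot,Y)}_{\cQ\setminus Q_r(Y)}&\le Cr^{-n/2}
&&\text{if }0<r<\bar d_Y,\label{key}\\
\abs{N(X,Y)}&\le C\pd{X-Y}^{-n}
&&\text{if }0<\pd{X-Y}<\tfrac34\bar d_Y,\label{size}
\end{align}
and, if $2\pd{X-X'}<\pd{X-Y}<\frac12\bar d_Y$,
\begin{equation}\label{holder}
\abs{N(X,Y)-N(X',Y)}\le C\pd{X-X'}^{\mu_0}\pd{X-Y}^{-n-\mu_0}.
\end{equation}
\end{enumerate}
If A0 also holds, then the solution in ii) is unique, and so is $N$: any
Neumann Green's function that vanishes for $t<s$ equals $N$ almost everywhere.
When $\abs{\Omega}=\infty$, the requirement that it vanish for $t<s$ can be
dropped.
\end{theorem}

\begin{remark}
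When $\abs{\Omega}<\infty$, adding a constant matrix to $N$ preserves a)--c).
In that case the uniqueness asserted in \cite{CK} must be read with the
normalization $N=0$ for $t<s$, which appears in the introduction there.
\end{remark}

For global bounds we need a hypothesis at the boundary, again that of
\cite{CK}.
\begin{description}
\item[A3.] There are $R_M\in(0,\infty]$ and $B_1>0$ with the following
property. Let $X\in\cQ$ and $0<R<R_M$. Every weak solution of $\sL u=0$ in
$Q=Q_R^-(X)\cap\cQ$ with the Neumann condition satisfies
\[
\norm{u}_{L^\infty(Q^-_{R/2}(X)\cap\cQ)}\le B_1R^{-(n+2)/2}\norm{u}_{L^2(Q)},
\]
and the same holds for $\sL^*$ with $Q^+$ in place of $Q^-$.
\end{description}

\begin{theorem}\label{thm2}
Assume A2 and A3. For $x,y\in\Omega$ and $t>s$, we have
\begin{equation}\label{gauss}
\abs{N(x,t,y,s)}\le\frac{B_2}{\{(t-s)\wedge R_M^2\}^{n/2}}
\exp\Bigl(-\frac{\kappa\abs{x-y}^2}{t-s}\Bigr),
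\end{equation}
where $\kappa=\lambda^3/8$ and $B_2=B_2(n,m,\lambda,B_1)$. Hence, for
$t-s\le T$, the factor before the exponential is at most
$B_2(1+T/R_M^2)^{n/2}(t-s)^{-n/2}$.
\end{theorem}

\begin{theorem}\label{thm3}
Assume A0 and A2. If \eqref{gauss} holds for some $B_2$, $\kappa>0$, and
$R_M$, then A3 holds with that $R_M$ and with
$B_1=B_1(n,m,\lambda,\kappa,B_2)$.
\end{theorem}

\section{Applications}\label{sec:app}
Nothing in this section is used in the proofs of the theorems.

\subsection{Examples}
When $m=1$, A2 is the De Giorgi--Nash--Moser theorem, so the existence part of
Theorem~\ref{thm1} holds for scalar equations in every domain. Classes of
systems satisfying A2 are listed in \cite[Section~4.1]{CK}. The strip
$\bR\times(0,1)$ is a simple domain to which all of Theorem~\ref{thm1} applies
although A1 fails. Indeed, A0 holds there. But for $u=\phi(x_1/L)$ with
$0\ne\phi\in C_c^\infty(\bR)$, the left side of the inequality in A1 grows
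like $L^{1/4}$, while the right side is independent of $L$.

\subsection{Integral estimates}
The integral bounds that accompany the main theorem in \cite{CK} follow from
\eqref{key}. Let $v$ be the $k$th column of $N(\cdot,Y)$, let $0<r<\bar d_Y$,
and put $q=2(n+2)/n$ and $\tilde v=v-\abs{\Omega}^{-1}1_{\{t>s\}}e_k$, with
$1/\infty=0$. Under A1,
\begin{equation}\label{Lq}
\norm{\tilde v}_{L^q(\cQ\setminus Q_r(Y))}\le C_\gamma r^{-n/2}.
\end{equation}
To see this, let $w=(1-\zeta)v$, where $\zeta\in C_c^\infty(Q_r(Y))$ is a
standard cutoff equal to $1$ on $Q_{r/2}(Y)$. Let $\bar w(t)$ be the mean of
$w(t)$, or $0$ if $\abs{\Omega}=\infty$. By \eqref{key},
$\tri{w}_\cQ\le Cr^{-n/2}$. Integrating the $q$th power of A1 in time gives
$\norm{w-\bar w}_{L^q(\cQ)}\le C\gamma r^{-n/2}$. If $\abs{\Omega}<\infty$,
constants solve the adjoint problem, so $\int_\Omega v(t)=e_k$ for $t>s$ by
\eqref{riesz} below. Hence $\bar w-\abs{\Omega}^{-1}1_{\{t>s\}}e_k$ vanishes
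unless $s<t<s+r^2$. Since $\abs{\Omega}\ge\abs{B_r}$, it is bounded by
$C\abs{\Omega}^{-1/2}r^{-n/2}$, and its $L^q$ norm is at most $Cr^{-n/2}$.
This proves \eqref{Lq}.

Chebyshev's inequality outside $Q_r(Y)$, with $r=\sigma^{-1/(n+1)}$ and
$r=\sigma^{-1/n}$ respectively, now gives
\[
\abs{\{\abs{Dv}>\sigma\}}\le C\sigma^{-\frac{n+2}{n+1}},\qquad
\abs{\{\abs{\tilde v}>\sigma\}}\le C_\gamma\sigma^{-\frac{n+2}{n}},
\]
whenever that $r$ is less than $\bar d_Y$. H\"older's inequality on dyadic
shells gives
\[
\norm{Dv}_{L^p(Q_r(Y))}\le C_pr^{\frac{n+2}p-n-1},\qquad
\norm{v}_{L^p(Q_r(Y))}\le C_{p,\gamma}r^{\frac{n+2}p-n},
\]
for $1\le p<\frac{n+2}{n+1}$ and $1\le p<\frac{n+2}{n}$ respectively.

\section{Proofs of main theorems}\label{sec:pf}

\subsection{Proof of Theorem~\ref{thm1}}
Here $C$ depends only on $n,m,\lambda,\mu_0,B_0$. We use A2 only in the
following form: if $u$ is a weak solution of $\sL u=0$ or $\sL^*u=0$ in
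$Q_r(X)$, where $0<r<\bar d_X$, then
\begin{equation}\label{local}
\sup_{Q_{r/4}(X)}\abs{u}+r^{\mu_0}[u]_{\mu_0;Q_{r/4}(X)}
\le Cr^{-n/2}\tri{u}_{Q_r(X)}.
\end{equation}
For $\sL$, put $\hat X=(x,t+r^2/16)$. Then $Q_r^-(\hat X)\subset Q_r(X)$ and
$Q_{r/4}(X)\subset Q^-_{r/2}(\hat X)$. Apply A2 in $Q_r^-(\hat X)$, and bound
$\abs{u}$ on $Q^-_{r/2}(\hat X)$ by its mean plus its oscillation. This gives
\eqref{local}, and the case of $\sL^*$ is the adjoint counterpart.

We always use the continuous representative of a solution of the homogeneous
system. An energy solution is continuous in time with values in $H$, so it
agrees with this representative on \emph{every} time slice.

\medskip\noindent\textbf{Step 1. Definition and symmetry.}
Let $X,Y\in\cQ$ with $t>s$. By \eqref{local} and \eqref{energy}, the maps
$\psi\mapsto(U(t,s)^*\psi)(y)$ and $\psi\mapsto(U(t,s)\psi)(x)$ are bounded
from $H$ to $\bR^m$. The Riesz theorem provides $m\times m$ matrices $K_Y(t)$
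and $K_X^*(s)$, with entries in $L^2(\Omega)$, such that
\begin{equation}\label{riesz}
(U(t,s)^*\psi)(y)=\int_\Omega K_Y(t)^T\psi,\qquad
(U(t,s)\psi)(x)=\int_\Omega K_X^*(s)^T\psi.
\end{equation}
For $s<\tau<t$, the identity $U(t,s)^*=U(\tau,s)^*U(t,\tau)^*$ shows that
$K_Y(t)=U(t,\tau)K_Y(\tau)$. Thus the columns of $K_Y$ are energy solutions of
$\sL v=0$ on $(s,\infty)$. Let $N(X,Y)$ be the value of $K_Y$ at $X$. In the
same way, let $N^*(Y,X)$ be the value at $Y$ of the adjoint solution $K_X^*$.
Set both equal to zero for $t\le s$.

Apply the second formula in \eqref{riesz} to $U(t,\tau)K_Y(\tau)$, and the
first to $U(\tau,s)^*K_X^*(\tau)$. The result is
\begin{equation}\label{mid}
N(X,Y)=\int_\Omega K_X^*(\tau)^TK_Y(\tau)=N^*(Y,X)^T,\qquad s<\tau<t.
\end{equation}
The second formula in \eqref{riesz} now reads
$(U(t,s)\psi)(x)=\int_\Omega N(x,t,y,s)\psi(y)\,dy$, which is ii). Since $N^*$
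is the adjoint counterpart of $N$, assertion i) will follow once a)--c) are
proved for $N$.

\medskip\noindent\textbf{Step 2. The energy estimate, by duality.}
Fix $k$, and let $v_Y$ be the $k$th column of $N(\cdot,Y)$. By \emph{data} we
mean a pair $f,g\in L^2(\cQ)$ vanishing for large $\abs{t}$. Let $u=S(f,g)$ be
the energy solution of $\sL^*u=f-\dv g$ on $\bR$ that is zero for large $t$.
Suppose that the data vanish for $t<\tau$, where $\tau>s$. Then
$u(s)=U(\tau,s)^*u(\tau)$, so $u^k(Y)=(v_Y(\tau),u(\tau))$ by \eqref{riesz}.
Green's identity \eqref{green} turns this into
\begin{equation}\label{rep}
u^k(Y)=\int_\cQ(v_Y\cdot f+Dv_Y\cdot g).
\end{equation}

Let $0<r<\bar d_Y$ and $s<\tau<b$, and consider data that vanish outside the
set $E=(\Omega\times(\tau,b))\setminus Q_r(Y)$. Then $\sL^*u=0$ in $Q_r(Y)$,
so \eqref{rep}, \eqref{local}, and \eqref{energy} give
\[
\Bigl\lvert\int_E(v_Y\cdot f+Dv_Y\cdot g)\Bigr\rvert
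\le Cr^{-n/2}\tri{u}_\cQ\le Cr^{-n/2}\norm{(f,g)}_*.
\]
Taking $f=0$ bounds $Dv_Y$ in $L^2(E)$, and taking $g=0$ bounds $1_Ev_Y$ in
$L^\infty_tL^2_x$. Hence $\tri{v_Y}_E\le Cr^{-n/2}$. Letting
$\tau\downarrow s$ and $b\uparrow\infty$ proves \eqref{key}.

By \eqref{key} and the Cauchy--Schwarz inequality, the integrals of
$\abs{v_Y}$ and $\abs{Dv_Y}$ over $Q_\rho(Y)\setminus Q_{\rho/2}(Y)$ are at
most $C\rho^2$ and $C\rho$. Summing over $\rho=2^{-j}r$, $j\ge0$, we get
\begin{equation}\label{L1}
\int_{Q_r(Y)}\abs{v_Y}\le Cr^2,\qquad\int_{Q_r(Y)}\abs{Dv_Y}\le Cr,
\qquad 0<r<\bar d_Y.
\end{equation}
Since $v_Y(t)\in V$ for a.e.\ $t$, Fubini's theorem shows that $Dv_Y$ is the
weak spatial gradient of $v_Y$ in all of $\cQ$. This proves a).

\medskip\noindent\textbf{Step 3. The equation.}
We extend \eqref{rep} to data that need not vanish near time $s$.

\begin{lemma}\label{lem:rep}
Suppose that the data $f,g$ are bounded near $(y_0,s)\in\cQ$, and let
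$u=S(f,g)$. Then $u(s)$ has a representative that is continuous near $y_0$,
and with it \eqref{rep} holds at $Y=(y,s)$ for all $y$ near $y_0$.
\end{lemma}

\begin{proof}
For $\tau>s$, let $u_\tau=S(1_{\{t>\tau\}}f,1_{\{t>\tau\}}g)$ and
$\epsilon(\tau)=\norm{1_{\{s<t<\tau\}}(f,g)}_*$. Then $\epsilon(\tau)\to0$ as
$\tau\downarrow s$, so $u_\tau(s)\to u(s)$ in $H$ by \eqref{energy}. Each
$u_\tau(s)$ is continuous in $\Omega$, and by Step~2, $u_\tau^k(Y)$ is the
integral in \eqref{rep} restricted to $t>\tau$. Let $M$ bound $f$ and $g$ near
$(y_0,s)$. For all $y$ near $y_0$ and all small $r$, we split the omitted part
of the integral along $Q_r(Y)$ and use \eqref{L1} and \eqref{key}:
\[
\int_s^\tau\!\!\int_\Omega\bigl(\abs{v_Y}\abs{f}+\abs{Dv_Y}\abs{g}\bigr)
\le CM(r^2+r)+Cr^{-n/2}\epsilon(\tau).
\]
Choosing first $r$ and then $\tau-s$ small, we see that the continuous
functions $u_\tau^k(s)$ converge to the right side of \eqref{rep} uniformly
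near $y_0$.
\end{proof}

Every $\phi\in C_c^\infty(\bar\cQ)$ satisfies $\phi=S(-\phi_t,A^TD\phi)$, and
these data are bounded. For them, \eqref{rep} is exactly b).

\medskip\noindent\textbf{Step 4. Pointwise estimates and continuity.}
For $X\ne Y$, put
\[
d=\pd{X-Y},\qquad\rho=\tfrac12(d\wedge\bar d_X),\qquad
r=\tfrac12(d\wedge\bar d_Y).
\]
The cylinders $Q_\rho(X)$ and $Q_r(Y)$ are disjoint. By a) and b), $v_Y$ is a
weak solution of $\sL v=0$ in $Q_\rho(X)$. Its continuous representative is
$v_Y$ itself: both are continuous off the time level $s$, and both vanish on
and below that level. So \eqref{local} and \eqref{key} give
\begin{equation}\label{point}
\sup_{Q_{\rho/4}(X)}\abs{N(\cdot,Y)}
+\rho^{\mu_0}[N(\cdot,Y)]_{\mu_0;Q_{\rho/4}(X)}\le C(\rho r)^{-n/2}.
\end{equation}
If $d<\frac34\bar d_Y$, then $\bar d_X\ge\bar d_Y-d>d/3$. Thus $r=d/2$ and
$d/6\le\rho\le d/2$, and \eqref{size} follows. In the situation of
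\eqref{holder}, use \eqref{point} if $\pd{X-X'}<\rho/4$. Otherwise
$\pd{X-X'}\ge d/24$, and it suffices to apply \eqref{size} at $X$ and at $X'$,
noting that $d/2<\pd{X'-Y}<3d/2<\frac34\bar d_Y$.

By \eqref{point}, off the diagonal $N$ is H\"older continuous in $X$, locally
uniformly in $Y$. By \eqref{mid} and the adjoint counterpart of \eqref{point},
it is also continuous in $Y$. Hence $N$ is jointly continuous there, and in
particular measurable. Lemma~\ref{lem:rep} with $g=0$ identifies the function
in c) with $S(f,0)$, which lies in $\sV_2^{1,0}(\cQ)$ by Lemma~\ref{lions} and
\eqref{energy}. This proves c), and with it all the existence assertions.

\medskip\noindent\textbf{Step 5. Uniqueness.}
Assume A0. Weak solutions are then energy solutions, so the solution in ii) is
unique by Lemma~\ref{lions}. Let $N'$ be another Neumann Green's function, and
let $f\in C_c^\infty(\cQ)$. By c), the function
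\[
w(Y)=\int_\cQ(N'-N)(X,Y)^Tf(X)\,dX
\]
is an energy solution of $\sL^*w=0$ on $\bR$ with $Dw\in L^2(\cQ)$. If $N'$
vanishes for $t<s$, then $w$ vanishes for large times, so $w=0$ by
\eqref{energy}. If $\abs{\Omega}=\infty$, then $w=0$ by Lemma~\ref{liouville}
below. Letting $f$ run through a countable dense family, we obtain
$N'(\cdot,Y)=N(\cdot,Y)$ a.e.\ for a.e.\ $Y$. \qed

\medskip
The following lemma serves only to drop the normalization when
$\abs{\Omega}=\infty$. See \cite{AB} for abstract uniqueness results of this
kind.

\begin{lemma}\label{liouville}
Let $\abs{\Omega}=\infty$. If $w$ is an energy solution of $\sL^*w=0$ on $\bR$
and $Dw\in L^2(\cQ)$, then $w=0$.
\end{lemma}

\begin{proof}
Put $G=A^TDw$, so that $\ip{w',\phi}=(G,D\phi)$ for $\phi\in V$. For $h>0$,
write $w_h(t)=w(t+h)$, $G_h(t)=G(t+h)$, and $z=w_h-w$. For a.e.\ $t$ we have
$\norm{z(t)}^2=\int_t^{t+h}(G(\sigma),Dz(t))\,d\sigma$, so $\norm{z}^2$ is
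integrable on $\bR$. Its derivative $2(G_h-G,Dz)$ is also integrable, and
therefore has integral zero. That is,
\[
2\int_\cQ G\cdot Dw=\int_\cQ(G_h\cdot Dw+G\cdot Dw_h).
\]
The right side tends to zero as $h\to\infty$, so $Dw=0$ by \eqref{ell}. Thus
each $w(t)$ is a constant belonging to $L^2(\Omega)$, and hence is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $\varphi$ be a bounded function on $\bR^n$ with Lipschitz constant at most
$M$, and put $\vartheta=\lambda^{-3}$. If $u$ is an energy solution of
$\sL u=0$, then testing with $e^{2\varphi}u$ gives
\begin{equation}\label{davies}
\frac12\frac d{dt}\norm{e^\varphi u}^2
\le\int_\Omega e^{2\varphi}
\bigl(-\lambda\abs{Du}^2+2\lambda^{-1}M\abs{Du}\abs{u}\bigr)
\le\vartheta M^2\norm{e^\varphi u}^2.
\end{equation}
Put $h=t-s$, $\tau=s+h/2$, and $\rho=\frac12(\sqrt h\wedge R_M)$. Apply A3 to
$U(\cdot,\tau)\psi$ in $Q_\rho^-(X)\cap\cQ$, and then use \eqref{davies}. This
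yields
\[
\abs{(U(t,\tau)\psi)(x)}\le B_1\Lambda e^{-\varphi(x)}\norm{e^\varphi\psi},
\qquad\Lambda:=\rho^{-n/2}e^{M\rho+\vartheta M^2h/2}.
\]
By \eqref{riesz}, this implies
$\norm{e^{-\varphi}K_X^*(\tau)}\le\sqrt m\,B_1\Lambda e^{-\varphi(x)}$. The
adjoint counterpart, with $-\varphi$ in place of $\varphi$, is
$\norm{e^{\varphi}K_Y(\tau)}\le\sqrt m\,B_1\Lambda e^{\varphi(y)}$. Now use the
Cauchy--Schwarz inequality in \eqref{mid}, together with
$2M\rho\le M\sqrt h\le\vartheta M^2h+1/(4\vartheta)$, to get
\[
\abs{N(X,Y)}\le mB_1^2\rho^{-n}
\exp\Bigl(\frac1{4\vartheta}+2\vartheta M^2h+\varphi(y)-\varphi(x)\Bigr).
\]
The choice $\varphi(z)=M(\abs{z-y}\wedge\abs{x-y})$ with
$M=\abs{x-y}/(4\vartheta h)$ gives \eqref{gauss}. \qed

\subsection{Proof of Theorem~\ref{thm3}}
In this proof $C$ depends on $n,m,\lambda,\kappa,B_2$. By \eqref{mid}, $N^*$
also satisfies the Gaussian bound, so it suffices to treat $\sL^*$. Let
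$X_0=(x_0,t_0)\in\cQ$ and $0<R<R_M$. Let $u$ be a weak solution of $\sL^*u=0$
in $Q=Q_R^+(X_0)\cap\cQ$ with the Neumann condition, and fix
$Y\in Q^+_{R/2}(X_0)\cap\cQ$. Write $P_\theta=Q_{\theta R}(X_0)$.

For scalar $\eta\in C_c^\infty(P_1)$, use $\eta\phi$ as a test function. By
A0, we find that $\eta u=S(f,g)$ for $t>t_0$, where
\begin{equation}\label{cut}
f=-\eta_tu-(A^TDu)D\eta,\qquad g=A^T(u\otimes D\eta)
\end{equation}
in $Q$, and $f=g=0$ elsewhere. Testing this equation with $\eta u$ and using
Young's inequality gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\int_Q\eta^2\abs{Du}^2\le C\int_Q(\abs{D\eta}^2+\abs{\eta\eta_t})\abs{u}^2.
\end{equation}
By a) and b), the same computation gives \eqref{cacc} for $v_Y$, with $\cQ$ in
place of $Q$, provided that $\eta$ vanishes near $Y$.

Choose $\zeta\in C_c^\infty(P_{0.9}\setminus\bar P_{0.6})$ equal to $1$ on
$P_{0.8}\setminus P_{0.7}$, with $0\le\zeta\le1$ and
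$\abs{D\zeta}^2+\abs{\zeta_t}\le CR^{-2}$. The bound \eqref{gauss} implies
$\abs{N(X,Y)}\le C(\pd{X-Y}\wedge R_M)^{-n}$, so $\abs{v_Y}\le CR^{-n}$ on
$\cQ\cap\supp\zeta$. Let $E=Q\cap(P_{0.8}\setminus P_{0.7})$. Using
\eqref{cacc} with the cutoff $\zeta$, we obtain
\[
R^{-1}\norm{v_Y}_{L^2(E)}+\norm{Dv_Y}_{L^2(E)}\le CR^{-n/2},\qquad
\norm{Du}_{L^2(E)}\le CR^{-1}\norm{u}_{L^2(Q)}.
\]
Finally, take $\eta\in C_c^\infty(P_{0.8})$ equal to $1$ on $P_{0.7}$, with
$\abs{D\eta}^2+\abs{\eta_t}\le CR^{-2}$. The data \eqref{cut} vanish outside
$E$, hence near $Y$, and they satisfy
$R\norm{f}_{L^2}+\norm{g}_{L^2}\le CR^{-1}\norm{u}_{L^2(Q)}$.
Lemma~\ref{lem:rep} now gives
\[
\abs{u^k(Y)}\le\norm{v_Y}_{L^2(E)}\norm{f}_{L^2}
+\norm{Dv_Y}_{L^2(E)}\norm{g}_{L^2}\le CR^{-(n+2)/2}\norm{u}_{L^2(Q)}
\]
for each $k$, which is A3. \qed

\end{document}
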